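# A short proof of the Paul–Raghavan–Sankaran theorems on Borel–de Siebenthal discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul, Raghavan and Sankaran compared the $L_0$-types of a Borel–de Siebenthal discrete series with those of its associated holomorphic discrete series. We prove both of their main theorems by clearing denominators on the intersection of two open Bruhat cells. No branching rule is needed, and the argument removes their restriction to scalar parameters. A separate final section shows that their tube type hypothesis can also be dropped.

## 1. Statements

Let $G_0$ be a simply connected noncompact real simple Lie group with a maximal compact subgroup $K_0$ of the same rank. Assume that $G_0/K_0$ is not Hermitian, so that $K_0$ is semisimple and simply connected. Let $\mathfrak g\supset\mathfrak k$ be the complexified Lie algebras.

Fix a maximal torus of $K_0$ and a Borel–de Siebenthal positive system. Thus exactly one simple root $\nu$ is noncompact, and it has coefficient $2$ in the highest root $\mu$. Let $\Delta_i$ be the set of roots in which $\nu$ has coefficient $i$. The corresponding grading is
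$$
\mathfrak g=\mathfrak u_{-2}\oplus\mathfrak u_{-1}\oplus\mathfrak l\oplus\mathfrak u_1\oplus\mathfrak u_2,
\qquad
\mathfrak k=\mathfrak u_{-2}\oplus\mathfrak l\oplus\mathfrak u_2 .
$$
Let $L_0\subset K_0$ be the connected subgroup with complexified Lie algebra $\mathfrak l$. Then $K_0/L_0$ is a compact Hermitian symmetric space. Write $K_0^*/L_0$ for its noncompact dual.

Let $E$ be an irreducible $L_0$-module whose highest weight $\gamma$ satisfies $(\gamma+\rho_{\mathfrak g},\alpha)<0$ for all $\alpha\in\Delta_1\cup\Delta_2$. It determines two representations:

- the Borel–de Siebenthal discrete series $\pi$ of $G_0$, with Harish-Chandra parameter $\gamma+\rho_{\mathfrak g}$;
- the holomorphic discrete series $\pi_{\rm hol}$ of $K_0^*$, with Harish-Chandra parameter $\gamma+\rho_{\mathfrak k}$.

Consider the following conditions.

**(T)** The longest element of the Weyl group of $K_0$ preserves $\Delta_0$. Equivalently, $K_0^*/L_0$ is of tube type.

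**(R)** For some $m\ge1$, $S^m(\mathfrak u_{-1})$ has a one-dimensional $L_0$-submodule.

**Theorem 1.** *Assume* (T) *and* (R). *Then each of the infinitely many $L_0$-types of $\pi_{\rm hol}$ occurs in $\pi$ with infinite multiplicity.*

The *quaternionic case* is the one where the simple ideal of $\mathfrak k$ containing $\mathfrak g_\mu$ is $\mathfrak{sl}_2$, that is, $\Delta_2=\{\mu\}$.

**Theorem 2.** *In the quaternionic case the following hold.*

(a) *If $\mathfrak g_0\cong\mathfrak{sp}(1,q)$ with $q\geq1$ (this includes $\mathfrak{so}(4,1)\cong\mathfrak{sp}(1,1)$), then $\pi$ and $\pi_{\rm hol}$ have at most finitely many common $L_0$-types. They have none if $\dim E=1$.*

(b) *Otherwise every $L_0$-type of $\pi_{\rm hol}$ occurs in $\pi$ with infinite multiplicity.*

### Previous results

Theorem 2 is Theorem 1.1 of Paul, Raghavan and Sankaran [PRS]. Their Theorem 1.2 gives Theorem 1 when $\dim E=1$. For general $E$ it gives the weaker conclusion that infinitely many $L_0$-types of $\pi_{\rm hol}$ occur in $\pi$ with infinite multiplicity.

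Theirs is the only proof I know of. It uses:

1. Schmid's decomposition of $S(\mathfrak u_{-2})$;
2. computations with strongly orthogonal roots in each of the six Hermitian families;
3. three branching lemmas proved with Littelmann's path model;
4. the classification of relative invariants in [ØW], compared with the list of spin Hermitian symmetric spaces to settle a parity condition.

### What is new

Proposition 3 below replaces items 1–3 by one short argument, which treats all $E$ and all $L_0$-types at once. Item 4 is replaced by uniform arguments when $\nu$ is long and by three elementary cases when $\nu$ is short. No result of [PRS] is used.

The proofs of Theorems 1 and 2 end in §5. Section 6, which they do not use, removes (T) from Theorem 1.

The idea of using the powers of a relative invariant, and the resulting parity condition, come from [PRS]. Multiplying by powers of an invariant section is a familiar device in invariant theory. For related stability results on branching multiplicities see [Ki, Pd], and for the branching of sections of line bundles on $K_0/L_0$ see [SS].

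## 2. Standard facts

Let $K\supset L$ be the complexifications of $K_0\supset L_0$. Put $L'=[L,L]$, $P^\pm=L\exp\mathfrak u_{\pm2}$ and $s=\dim\mathfrak u_2$. The Killing form $B$ identifies $S(\mathfrak u_{-i})$ with $\mathbb C[\mathfrak u_i]$. So (R) says that there is a nonconstant $L'$-invariant polynomial on $\mathfrak u_1$.

The simple roots of $\mathfrak k$ are the compact simple roots of $\mathfrak g$ together with one root $\epsilon\in\Delta_2$. Let $\omega$ be the fundamental weight of $\mathfrak k$ dual to $\epsilon$. It is orthogonal to $\Delta_0$, so
$$
2(\omega,\nu)=(\omega,\epsilon)>0. \tag{1}
$$
The characters of $L$ are the integer multiples of $\omega$. For an $L$-module $F$ write $F(n)=F\otimes\mathbb C_{-n\omega}$, and define the integer $c$ by
$$
\Lambda^s\mathfrak u_{-2}\cong\mathbb C(c).
$$
By (1), a one-dimensional submodule of $S^m(\mathfrak u_{-1})$ with $m\ge1$ is isomorphic to $\mathbb C(d)$ for some $d>0$.

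We start from the same two descriptions as [PRS]. The first is due to Harish-Chandra [HC], and the second to Parthasarathy [Pa] and Ørsted–Wolf [ØW, §5]:
$$
\pi_{\rm hol}|_{L_0}\cong\bigoplus_{m\ge0}E\otimes S^m(\mathfrak u_{-2}),
\qquad
\pi|_{K_0}\cong\bigoplus_{m\ge0}H^s\bigl(K/P^-,\,E\otimes S^m(\mathfrak u_{-1})\bigr). \tag{2}
$$
In the second formula an $L$-module stands for its associated homogeneous vector bundle. Both sums are Hilbert direct sums of finite-dimensional modules, so the multiplicity of an $L_0$-type is the sum of its multiplicities in the summands.

Let $Z=K/P^+$. For a finite-dimensional $L$-module $F$, extended trivially to $P^+$, put
$$
\mathcal F=K\times_{P^+}F,\qquad I(F)=\Gamma(Z,\mathcal F).
$$
All sections are algebraic. For irreducible $F$, the Borel–Weil theorem says that $I(F)$ is the irreducible $K$-module with the same lowest weight as $F$, and that $H^0(K/P^-,F)$ is the one with the same highest weight. Either space is zero if no such module exists. Serre duality therefore gives
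$$
H^s(K/P^-,F)\cong H^0(K/P^-,F^*(c))^*\cong I(F(-c)).
$$
Hence
$$
\pi|_{K_0}\cong\bigoplus_{m\ge0}I\bigl(E(-c)\otimes S^m(\mathfrak u_{-1})\bigr). \tag{3}
$$

## 3. Clearing denominators

**Proposition 3.** *Assume* (T). *Every finite-dimensional $L$-submodule $M$ of $E\otimes S(\mathfrak u_{-2})$ embeds in $I(E(2n))$ for all sufficiently large $n$.*

*Proof.* Let $o\in Z$ be the base point, and let $w\in K$ represent the longest Weyl group element. By (T), $w$ normalizes $L$, exchanges $\mathfrak u_2$ and $\mathfrak u_{-2}$, and sends $\omega$ to $-\omega$. So $L$ fixes both $o$ and $wo$, and it preserves the dense open sets
$$
A=\exp(\mathfrak u_{-2})\,o,\qquad wA=\exp(\mathfrak u_2)\,wo,\qquad \Omega=A\cap wA .
$$
The cell $wA$ is $L$-equivariantly isomorphic to $\mathfrak u_2$. Over the cell $A$, the bundle $\mathcal E$ has the $L$-equivariant trivialization $(\exp(y)o,e)\mapsto[\exp y,e]$. Together these give an embedding of $L$-modules
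$$
E\otimes S(\mathfrak u_{-2})\cong E\otimes\mathbb C[wA]\subset E\otimes\mathbb C[\Omega]\cong\Gamma(\Omega,\mathcal E). \tag{4}
$$

Let $\xi$ be a lowest weight vector of $I(\mathbb C(1))$. Since $\omega\perp\Delta_0$, the group $L$ acts on $\xi$ by the character $-\omega$. We recall why $\{\xi\ne0\}=A$. This set is a nonempty union of orbits of the negative Borel subgroup, and each orbit contains a point $uo$ with $u$ in the Weyl group. The fibre at $uo$ has weight $-u\omega$. So $\xi(uo)\neq0$ forces $u\omega=\omega$, that is, $uo=o$.

The translate $w\xi$ transforms under $L$ by $+\omega$, and $\{w\xi\ne0\}=wA$. Thus
$$
\sigma=\xi\cdot w\xi\in I(\mathbb C(2))
$$
is $L$-invariant, and $\{\sigma\ne0\}=\Omega$.

A section over $\{\sigma\neq0\}$ extends to $Z$ after multiplication by a high enough power of $\sigma$ [Ha, Lemma II.5.14]. Apply this to a basis of $M$, viewed in $\Gamma(\Omega,\mathcal E)$ by (4). For all large $n$, multiplication by $\sigma^n$ is then an injective $L$-map $M\to I(E(2n))$. ∎

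## 4. Parity

**Lemma 4.** *Assume* (R). *Then $\mathbb C(c+2n)$ occurs in $S(\mathfrak u_{-1})$ for infinitely many $n\ge0$.*

*Proof.* If a polynomial $f$ spans a copy of $\mathbb C(d)$ with $d>0$, then $f^j$ spans a copy of $\mathbb C(jd)$. It therefore suffices to show that $c$ is even or that $d$ can be chosen odd.

Suppose that $\nu$ is long (all roots count as long if $\mathfrak g$ is simply laced). Let $\delta=c\omega$, the sum of the roots in $\Delta_2$. By (1),
$$
c=\langle\delta,\epsilon^\vee\rangle
=2\cdot\frac{|\nu|^2}{|\epsilon|^2}\cdot\langle\delta,\nu^\vee\rangle .
$$
The last two factors are integers, so $c$ is even.

Suppose that $\nu$ is short. The short simple root of $G_2$ has coefficient $3$ in $\mu$, so only types $B$, $C$ and $F_4$ remain. We use Bourbaki's coordinates.

- **$B_l$, $l\ge3$, $\nu=e_l$.** Here $L'=SL_l$ has a dense orbit on $\mathfrak u_1=\mathbb C^l$, so (R) fails.

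- **$C_{p+q}$, $p,q\ge1$, $\nu=e_p-e_{p+1}$.** Here $\mathfrak g_0=\mathfrak{sp}(p,q)$, $L=GL_p\times Sp_{2q}$ and $\omega=\det$. The space $\mathfrak u_1$ consists of the $p\times2q$ matrices $x$, and $\mathfrak u_2=S^2\mathbb C^p$. Thus $c=p+1$, and we may assume that $p$ is even. If $p>2q$, then $SL_p$ is transitive on the matrices of full rank, so (R) fails. If $p\le2q$, let $J$ be the matrix of the symplectic form. The Pfaffian $\operatorname{Pf}(xJx^{\mathsf T})$ is then a nonzero polynomial with $d=1$.

- **$F_4$, $\nu=\frac12(e_1-e_2-e_3-e_4)$.** Here $\epsilon=e_1-e_2$ and $\omega=e_1$. The weights of $\mathfrak u_1$ are $\frac12(e_1\pm e_2\pm e_3\pm e_4)$, so $\mathfrak u_1$ is the spin module of $L'=\mathrm{Spin}_7$. Its invariant quadratic form has weight $-e_1$, so $d=1$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** By (3) and Lemma 4, $\pi$ contains the direct sum of the modules $I(E(2n))$ over an infinite set of $n\geq 0$. By (2) and Proposition 3, each $L_0$-type of $\pi_{\rm hol}$ occurs in all but finitely many of them. There are infinitely many such types, because the centre of $\mathfrak l$ acts on the spaces $E\otimes S^m(\mathfrak u_{-2})$ by distinct characters. ∎

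**Proof of Theorem 2.** Now $K=SL_2\times L'$, $\epsilon=\mu=2\omega$ and $c=2$, and (T) holds. Among the short-root cases in §4, we have $\dim\mathfrak u_2=1$ only in type $C$ with $p=1$. Conversely, $\nu$ is always short in type $C$, where the long simple root has coefficient $1$ in $\mu$. So case (a) is exactly the case where $\nu$ is short.

(b) Here $\nu$ is long, and (1) gives $2(\mu,\nu)=(\mu,\mu)$. Hence $\nu$ and $\mu-\nu$ lie in $\Delta_1$ and are the simple roots of a subalgebra $\mathfrak{sl}_3$ with highest root $\mu$.

Choose root vectors $X_{\pm\mu}$ and define the classical quartic $f$ on $\mathfrak u_1$ (compare [GW]) by
$$
\operatorname{ad}(x)^4X_{-\mu}=f(x)X_\mu .
$$
It is $L'$-invariant because $L'$ fixes $X_{\pm\mu}$. It is nonzero because, in terms of the matrix units of $\mathfrak{sl}_3$,
$$
\operatorname{ad}(e_{12}+e_{23})^4e_{31}=6e_{13}.
$$
So (R) holds and Theorem 1 applies.

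(a) Here $L'=Sp_{2q}$, $\mathfrak u_{-2}=\mathbb C(2)$ and $\mathfrak u_{-1}=W(1)$, where $W=\mathbb C^{2q}$. Write $E=E'(t)$, where $E'$ is an irreducible $L'$-module. Then (2) and (3) read
$$
\pi_{\rm hol}|_{L_0}\cong\bigoplus_{k\ge0}E'(t+2k),
\qquad
\pi|_{K_0}\cong\bigoplus_{m\ge0}S^{t+m-2}\mathbb C^2\boxtimes(E'\otimes S^mW).
$$
Suppose that the $m$-th summand of $\pi$ shares an $L_0$-type with $\pi_{\rm hol}$. Then there is a nonzero $L'$-map $E'\otimes S^mW\to E'$, and hence a nonzero $L'$-map $S^mW\to\operatorname{End}E'$. The symmetric powers of the standard module of $Sp_{2q}$ are irreducible, so
$$
m+1\le\dim S^mW\le(\dim E)^2 .
$$
All common types therefore lie in finitely many finite-dimensional summands of $\pi$.

If $\dim E=1$, only $m=0$ remains. The weights $j\omega$ of $S^{t-2}\mathbb C^2$ have $j\ge 2-t$, while those of $\pi_{\rm hol}$ have $j\le-t$. So there is no common type. ∎

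## 6. Complement: tube type is not needed

Question (ii) in the introduction of [PRS] asks whether the existence of infinitely many common $L_0$-types forces (T). The following result shows that it does not, for example when $\mathfrak g_0=\mathfrak{so}(6,3)$.

**Theorem 5.** *The conclusion of Theorem 1 holds under* (R) *alone.*

In this section only, we use the classification in [ØW, §§3–4]. It shows that (R) holds and (T) fails in exactly two situations:

- $\mathfrak g_0=\mathfrak{so}(2p,r)$ with $p$ odd, $3\le p\le r$ and $K_0/L_0=SO(2p)/U(p)$. Here $s=p(p-1)/2$, and $\mathfrak u_1$ has an $L'$-invariant of degree $2p$.
- $\mathfrak g_0$ is split of type $E_7$ and $K_0/L_0=\mathbb P^7$. Here $s=7$, and $\mathfrak u_1$ has an $L'$-invariant of degree $7$.

*Proof.* By Theorem 1 we may assume that we are in one of these situations. In both, a power of the invariant is a polynomial $f$ of degree $2s$. The centre of $\mathfrak l$ acts on $f$ as it does on $\Lambda^s\mathfrak u_{-2}$, so $\mathbb Cf\cong\mathbb C(c)$. Multiplication by $f$ and (3) show that $\pi$ contains
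$$
\bigoplus_{m\geq 0}I\bigl(E\otimes S^m(\mathfrak u_{-1})\bigr)=\Gamma(N,\mathcal E),
\qquad N=K\times_{P^+}\mathfrak u_1,
$$
where $\mathcal E$ is pulled back from $Z$ to $N$.

Since $\gamma$ is negative on $\Delta_2$, the lowest weight of $E$ is antidominant for $K$, and $I(E)\ne0$. A lowest weight section is $\exp\mathfrak u_{-2}$-invariant, so it is constant in the trivialization of $\mathcal E$ over $A=\exp(\mathfrak u_{-2})o$. As $E$ is irreducible, all constant sections extend to $Z$. They trivialize $\mathcal E$ over $A$, so multiplication embeds $E\otimes\mathbb C[N]$ in $\Gamma(N,\mathcal E)$.

It now suffices to construct a dominant $L$-equivariant morphism $\Phi:N\to\mathfrak u_2\times\mathbb C$, with $L$ acting trivially on $\mathbb C$. Indeed, $\pi$ then contains $E\otimes S(\mathfrak u_{-2})\otimes\mathbb C[\tau]$, where the variable $\tau$ is $L$-invariant.

Let $h\in\mathfrak l$ be the element acting by $i$ on $\mathfrak u_i$. Define
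$$
\Phi[k,x]=\bigl(v_2,\,B(v,h)\bigr),\qquad v=\operatorname{ad}(\operatorname{Ad}(k)x)^4h,
$$
where $v_2$ is the $\mathfrak u_2$-component of $v$. This is $L$-equivariant because $L$ fixes $h$. For $y\in\mathfrak u_{-2}$ and $x\in\mathfrak u_1$ we have $\operatorname{Ad}(\exp y)^{-1}h=h-2y$ and $\operatorname{ad}(x)^2h=0$. Therefore
$$
\Phi[\exp y,x]=\bigl(-2z,\,4B(z,y)\bigr),\qquad z=\operatorname{ad}(x)^4y\in\mathfrak u_2 .
$$

Fix $x$ with $f(x)\ne0$. We use a standard argument from the theory of prehomogeneous spaces (compare [Ru]). Define $x'\in\mathfrak u_{-1}$ by $B(x',\cdot)=df_x$. For $a\in\mathfrak l$ we have $B([x,x'],a)=df_x([a,x])$. This vanishes on $[\mathfrak l,\mathfrak l]$ and is nonzero at $a=h$, so $[x,x']$ is a nonzero multiple of $h$. After rescaling $x'$ we obtain an $\mathfrak{sl}_2$-triple $(x,2h,x')$. Hence $\operatorname{ad}(x)^4:\mathfrak u_{-2}\to\mathfrak u_2$ is bijective.

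Thus $z$ ranges over all of $\mathfrak u_2$ as $y$ varies. The symmetric form $B(\operatorname{ad}(x)^4\,\cdot\,,\cdot)$ on $\mathfrak u_{-2}$ is nondegenerate, so $B(z,y)\ne0$ for generic $y$. Replacing $(x,y)$ by $(\lambda x,\lambda^{-4}y)$ with $\lambda\in\mathbb C^*$ fixes $z$ and multiplies $B(z,y)$ by $\lambda^{-4}$. So $\Phi$ is dominant. ∎

## References

[GW] B. H. Gross and N. R. Wallach, *On quaternionic discrete series representations, and their continuations*, J. Reine Angew. Math. **481** (1996), 73–123.

[HC] Harish-Chandra, *Representations of semisimple Lie groups VI. Integrable and square-integrable representations*, Amer. J. Math. **78** (1956), 564–628.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Ki] M. Kitagawa, *Stability of branching laws for highest weight modules*, arXiv:1307.0606.

[ØW] B. Ørsted and J. A. Wolf, *Geometry of the Borel–de Siebenthal discrete series*, J. Lie Theory **20** (2010), 175–212.

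[Pa] R. Parthasarathy, *An algebraic construction of a class of representations of a semi-simple Lie algebra*, Math. Ann. **226** (1977), 1–52.

[Pd] P.-E. Paradan, *Stability property of multiplicities of group representations*, arXiv:1510.05080.

[PRS] P. Paul, K. N. Raghavan and P. Sankaran, *Borel–de Siebenthal discrete series and associated holomorphic discrete series*, J. Lie Theory **24** (2014), 475–501; arXiv:1210.0123. Announced in C. R. Math. **350** (2012), 1007–1009.

[Ru] H. Rubenthaler, *Algèbres de Lie et espaces préhomogènes*, Hermann, 1992.

[SS] B. Schwarz and H. Seppänen, *Symplectic branching laws and Hermitian symmetric spaces*, arXiv:1110.6324.
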